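# The Morita Equivalence Problem for the Askey–Wilson Algebra and DAHA of Type $(C_1^\vee,C_1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb F$ denote an algebraically closed field. The double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$ and the Askey–Wilson algebra each depend on nonzero scalars $q,k_0,k_1,k_2,k_3$, where $q^4\ne1$. We classify these algebras up to Morita equivalence and up to isomorphism, for all values of the scalars and in every characteristic. The scalars define a character of the affine root lattice of type $D_4$. Away from explicit hypersurfaces, two of the algebras are derived equivalent if and only if they are Morita equivalent, if and only if their characters agree up to inversion and an isometry of the lattice. For the proof we realize both algebras as corners of one algebra, whose $K$-theory recovers the lattice and the character.

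## 1 Introduction

Zhedanov [23] introduced the Askey–Wilson algebra in order to explain the bispectrality of the Askey–Wilson polynomials. The DAHA of type $(C_1^\vee,C_1)$, due to Sahi [19], plays the same role for the nonsymmetric polynomials. Oblomkov [15] showed that its spherical subalgebras quantize affine cubic surfaces, and Koornwinder [13] related the two algebras. Terwilliger [20] made this relation universal, by treating the parameters as central elements and locating the Askey–Wilson algebra inside the centralizer of one DAHA generator.

A basic problem about a family of algebras is to decide which members are Morita equivalent. Hodges solved it for the primitive quotients of $U(\mathfrak{sl}_2)$ [9] and raised it for deformations of Kleinian singularities [10]; see also [17]. Berest, Etingof and Ginzburg [1] solved it for rational Cherednik algebras of type $A$ with transcendental parameter. Tikaradze [21] solved it for the symplectic reflection algebras of finite subgroups of $\mathrm{SL}_2(\mathbb C)$. On the multiplicative side, the quantum torus was treated by Berest, Ramadoss and Tang [2].

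For the DAHA and the Askey–Wilson algebra, middle convolution supplies many Morita equivalences [7]. To our knowledge it has remained open, even for generic parameters, whether these account for all Morita equivalent pairs. We settle this problem.

Throughout, $\mathbb F$ is an algebraically closed field. Algebras, tensor products, functors and equivalences are over $\mathbb F$. Modules are left modules unless we say otherwise, and Noetherian means Noetherian on both sides. We write $\mathbb I=\{0,1,2,3\}$.

Here is our result in its simplest form. Consider the following moves on the parameters $(q;k_0,k_1,k_2,k_3)$:

- (M1) change the sign of an even number of the five entries;
- (M2) permute $k_0,k_1,k_2,k_3$;
- (M3) replace one $k_i$ by $k_i^{-1}$;
- (M4) multiply every $k_i$ by $\lambda$, where $\lambda^2=q/(k_0k_1k_2k_3)$;
- (M5) invert all five entries.

Take two DAHAs for which no $k_i$ is $\pm1$. We show that they are Morita equivalent, or derived equivalent, exactly when their parameters are linked by these moves. We also give the Morita classification for the remaining DAHAs and for all Askey–Wilson algebras, and we solve the isomorphism problem.

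Two ideas from [20] drive the argument. The first is to study the Askey–Wilson algebra through the DAHA. Because the identities of [20] are universal, they remain available at the degenerate parameters where no spherical idempotent exists. The second is to organize the DAHA around the invertible element $Y=t_0t_1$. This splits the DAHA into two pieces glued along $\mathbb F[Y^{\pm1}]$, and the splitting lets us compute its $K$-theory.

Sections 2 and 3 introduce the algebras and the lattice. Section 4 states three theorems. Sections 5–7 concern an algebra $\Lambda$ that has both of our algebras as corners, and Section 8 computes its $K$-theory. The theorems are proved in Sections 9–11. Section 12 treats the DAHA of type $A_1$, and Section 13 compares our results with earlier work.

## 2 The algebras $H$ and $\Delta$

**Definition 2.1.** A *parameter sequence* is a sequence $\kappa=(q;k_0,k_1,k_2,k_3)$ of nonzero scalars with $q^4\neq1$. Put $P_i=k_i+k_i^{-1}$ for $i\in\mathbb I$, and $P=q^{-1}k_0+qk_0^{-1}$.

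**Definition 2.2.** The *DAHA* $H=H(\kappa)$ has generators $\{t_i\}_{i\in\mathbb I}$ and relations
$$t_i^2=P_it_i-1\quad(i\in\mathbb I),\qquad t_0t_1t_2t_3=q^{-1}.$$

**Definition 2.3.** The *Askey–Wilson algebra* $\Delta=\Delta(\kappa)$ has generators $A,B,C$ and relations
$$A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}}=\frac{\alpha}{q+q^{-1}},\qquad B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}}=\frac{\beta}{q+q^{-1}},$$
$$C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}=\frac{\gamma}{q+q^{-1}},$$
$$q^{-1}ACB+q^{-2}A^2+q^{-2}B^2+q^2C^2-q^{-1}\alpha A-q^{-1}\beta B-q\gamma C=\Omega,$$
where
$$\alpha=PP_1+P_2P_3,\qquad\beta=PP_3+P_1P_2,\qquad\gamma=PP_2+P_3P_1,$$
$$\Omega=(q+q^{-1})^2-P^2-P_1^2-P_2^2-P_3^2-PP_1P_2P_3.$$

In $H$ put $X=t_3t_0$ and $Y=t_0t_1$. Let $A,B,C$ also denote the elements $t_jt_0+(t_jt_0)^{-1}$ of $H$ for $j=1,3,2$ respectively. Let $\mathcal A$ be the subalgebra of $H$ generated by $A,B,C,t_0$.

**Lemma 2.4** (Terwilliger [20]). *The following hold.*

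(i) *In $H$ the elements $A,B,C$ commute with $t_0$. They satisfy the relations of Definition 2.3 with $P$ replaced by $q^{-1}t_0+qt_0^{-1}$.*

(ii) *$t_0h-ht_0^{-1}\in\mathcal A$ for all $h\in H$.*

(iii) *The elements $A^i\nu B^jt_0^\ell$, with $i,j\ge0$, $\ell\in\{0,1\}$ and $\nu\in\{1,X,Y,YX\}$, form a basis of $H$. In this basis the part of $C$ with $\nu=Y$ is $q^{-1}Y(P_3t_0^{-1}-B)$.*

(iv) *$\Delta$ is spanned by the elements $A^iB^j$ and $A^iCB^j$.*

*Proof.* For the universal algebras, see [20, Theorems 4.1, 4.4] for (i), [20, Lemma 13.2] for (ii), [20, Proposition 11.3, Lemma 11.6] for (iii), and [20, Theorem 2.20] for (iv). The universal DAHA is free over the polynomial algebra in the central elements $t_i+t_i^{-1}$, with the basis in (iii). So all four statements survive specialization. ∎

## 3 The root lattice

Let $V=\{c\}\cup\mathbb I$ be the vertex set of the graph in which $c$ is joined to each $i\in\mathbb I$. Write $u\sim v$ for adjacency. Let $L$ be the free abelian group with basis $\{\varepsilon_v\}_{v\in V}$, and let $\{\omega_v\}_{v\in V}$ be the dual basis of $L^*=\operatorname{Hom}(L,\mathbb Z)$.

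Give $L$ the symmetric form in which $(\varepsilon_u,\varepsilon_v)$ is $2$ if $u=v$, is $-1$ if $u\sim v$, and is $0$ otherwise. Its radical is spanned by
$$\delta=2\varepsilon_c+\varepsilon_0+\varepsilon_1+\varepsilon_2+\varepsilon_3 .$$
By a *root* we mean $r\in L$ with $(r,r)=2$. Every root is positive or negative. The reflections $s_v(r)=r-(r,\varepsilon_v)\varepsilon_v$ generate the Weyl group $W$, and $S_4$ acts by permuting $\mathbb I$. The group of all isometries of $L$ that fix $\delta$ is $G=W\rtimes S_4$ [11, Corollary 5.10].

**Definition 3.1.** The *character* of $\kappa$ is the homomorphism $\chi:L\to\mathbb F^\times$ given by
$$\chi(\varepsilon_c)=q^{-1}k_0k_1k_2k_3,\qquad\chi(\varepsilon_i)=k_i^{-2}\quad(i\in\mathbb I).$$
Let $\Phi_\chi$ be the set of positive roots $r$ with $\chi(r)=1$. For $v\in V$ put $\Phi_\chi^v=\{r\in\Phi_\chi\mid\omega_v(r)=0\}$.

We have $\chi(\delta)=q^{-2}$. Every homomorphism with $\chi(\delta)^2\ne1$ is the character of some parameter sequence. From now on $\kappa,\kappa'$ are parameter sequences with characters $\chi,\chi'$.

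**Definition 3.2.** An element $g\in G$ *links* $\chi$ to $\chi'$ whenever $\chi'\circ g$ is $\chi$ or $\chi^{-1}$.

**Lemma 3.3.** *Some $g\in G$ links $\chi$ to $\chi'$ if and only if $\kappa'$ is obtained from $\kappa$ by the moves* (M1)–(M5).

*Proof.* Two sequences have the same character exactly when they differ by (M1). The moves (M2), (M3), (M4) compose $\chi$ with an element of $S_4$, with $s_i$, and with $s_c$, respectively. The move (M5) inverts $\chi$. ∎

**Definition 3.4.** Put $\Gamma_c(\kappa)=H(\kappa)$ and $\Gamma_0(\kappa)=\Delta(\kappa)$. For $v\in\{c,0\}$, call $\Gamma_v(\kappa)$ *regular* whenever $\Phi_\chi^v$ is empty.

Thus $H$ is regular if and only if $k_i^2\ne1$ for all $i\in\mathbb I$. The algebra $\Delta$ is regular if and only if
$$k_0^2\ne q^2,\qquad k_1^2,k_2^2,k_3^2\neq1,\qquad k_0k_1^{\pm1}k_2^{\pm1}k_3^{\pm1}\ne q\ \text{ for all choices of signs.}$$

## 4 How the algebras are classified

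In this section $v,v'\in\{c,0\}$.

**Theorem 4.1.** *Assume that $\Gamma_v(\kappa)$ and $\Gamma_{v'}(\kappa')$ are regular. The following are equivalent:*

(i) *they are Morita equivalent;*

(ii) *they are derived equivalent;*

(iii) *some $g\in G$ links $\chi$ to $\chi'$.*

**Theorem 4.2.** *For arbitrary $\kappa,\kappa'$, the algebras $\Gamma_v(\kappa)$ and $\Gamma_{v'}(\kappa')$ are Morita equivalent if and only if some $g\in G$ links $\chi$ to $\chi'$ and satisfies*
$$g(\Phi_\chi)=\Phi_{\chi'},\qquad g(\Phi^v_\chi)=\Phi^{v'}_{\chi'}.\tag{4.1}$$

**Theorem 4.3.** *For arbitrary $\kappa,\kappa'$, the algebras $\Gamma_v(\kappa)$ and $\Gamma_v(\kappa')$ are isomorphic if and only if some $g\in G$ links $\chi$ to $\chi'$ and satisfies $\omega_v\circ g=\omega_v$.*

For $H$, the condition in Theorem 4.3 says that $\kappa'$ is obtained from $\kappa$ without using (M4).

## 5 The algebra $\Lambda$

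Consider the quiver with vertex set $V$ and arrows $a_i:i\to c$ and $a_i^*:c\to i$ for $i\in\mathbb I$. Paths compose from right to left, and $e_v$ is the trivial path at $v$.

**Definition 5.1.** Let $\Lambda=\Lambda^\chi$ be the quotient of the path algebra by the relations
$$e_i+a_i^*a_i=\chi(\varepsilon_i)^{-1}e_i\quad(i\in\mathbb I),\qquad\prod_{i=0}^3(e_c+a_ia_i^*)=\chi(\varepsilon_c)e_c.$$

This is a multiplicative preprojective algebra in the sense of Crawley-Boevey and Shaw [7]. The next lemma goes back to their appendix to [8].

**Lemma 5.2.** *There is an isomorphism $H\to e_c\Lambda e_c$ that sends $t_i\mapsto k_i^{-1}(e_c+a_ia_i^*)$.*

*Proof.* Impose only the first four relations. By the Diamond Lemma [4], the paths with no subword $a_i^*a_i$ form a basis. So the corner at $c$ is generated by the $a_ia_i^*$, subject only to $(a_ia_i^*)^2=(k_i^2-1)a_ia_i^*$. These are the quadratic relations for the $t_i$. The last relation lies in this corner and reads $t_0t_1t_2t_3=q^{-1}$. ∎

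We identify $H$ with $e_c\Lambda e_c$. The *dimension vector* of a finite-dimensional $\Lambda$-module $M$ is $\underline{\dim}\,M=\sum_v(\dim e_vM)\varepsilon_v$.

**Lemma 5.3** (Crawley-Boevey and Shaw [7]). *The following hold.*

(i) *For $\sigma\in S_4$ there is an isomorphism $\Lambda^\chi\to\Lambda^{\chi\circ\sigma^{-1}}$ sending $e_v\mapsto e_{\sigma v}$. There is an isomorphism $\Lambda^\chi\to\Lambda^{\chi^{-1}}$ fixing each $e_v$.*

(ii) *If $\chi(\varepsilon_u)\ne1$, there is a Morita equivalence $F_u$ from $\Lambda^\chi$ to $\Lambda^{\chi\circ s_u}$ with natural isomorphisms*
$$e_vF_uM\cong e_vM\quad(v\neq u),\qquad e_uF_uM\oplus e_uM\cong\bigoplus_{v\sim u}e_vM .$$
*In particular $F_u$ acts on dimension vectors as $s_u$.*

(iii) *The dimension vector $r$ of a finite-dimensional simple module satisfies $\chi(r)=1$, and is a positive root or a multiple of $\delta$.*

*Proof.* By [7, Theorem 1.4 and its proof], changing the orientation of the quiver or the order of the arrows gives an isomorphism that fixes the $e_v$. Reversing both inverts the defining relation, so (i) follows. For (ii), see [7, Theorem 1.7] and the construction in [7, Section 4]. For (iii), see [7, Lemma 1.5, Theorem 1.8]. ∎

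We call the equivalences in (i) and (ii) *elementary*.

**Corollary 5.4.** *If some $g\in G$ links $\chi$ to $\chi'$, then a chain of elementary equivalences joins $\Lambda^\chi$ to $\Lambda^{\chi'}$. For every $\chi$ there is such a $\chi'$ with $H(\kappa')$ regular.*

*Proof.* If $\chi(\varepsilon_u)=1$ then $\chi\circ s_u=\chi$. Together with Lemma 5.3, this gives the first assertion.

For $i\in\mathbb I$ define $g_i\in G$ by
$$\varepsilon_i\mapsto\varepsilon_i+2\delta,\qquad\varepsilon_c\mapsto\varepsilon_c-\delta,\qquad\varepsilon_j\mapsto\varepsilon_j\quad(j\in\mathbb I,\ j\ne i).\tag{5.1}$$
Composing $\chi$ with $g_i$ multiplies $\chi(\varepsilon_i)$ by $q^{-4}\ne1$ and does not change the other $\chi(\varepsilon_j)$. Do this for each $i$ with $\chi(\varepsilon_i)=1$. ∎

**Lemma 5.5.** *Every $r\in\Phi_\chi$ is the dimension vector of a $\Lambda^\chi$-module.*

*Proof.* We use induction on the height of $r$, for all $\chi$ at once. If $r=\varepsilon_u$, take the one-dimensional module $M_u$ at $u$. Otherwise choose $u$ with $(r,\varepsilon_u)>0$, so that $s_ur$ is a positive root of smaller height.

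If $\chi(\varepsilon_u)=1$, add $(r,\varepsilon_u)$ copies of $M_u$ to a $\Lambda^\chi$-module of dimension vector $s_ur$. If $\chi(\varepsilon_u)\neq1$, apply $F_u$ to a $\Lambda^{\chi\circ s_u}$-module of dimension vector $s_ur$. ∎

**Lemma 5.6.** *For $v\in\{c,0\}$ the algebra $\Lambda/\Lambda e_v\Lambda$ is finite-dimensional. It is zero if and only if $\Phi^v_\chi$ is empty, and then $e_v\Lambda e_v$ is Morita equivalent to $\Lambda$.*

*Proof.* For $v=c$ the quotient is spanned by the $e_i$.

For $v=0$, the element $t_0$ becomes a scalar. So $t_1t_2$ and $t_2^{-1}t_1^{-1}$ become nonzero multiples of $P_3-t_3$ and $t_3$ respectively. Therefore $t_3$ and $t_2t_1$ lie in the span of $1,t_1,t_2,t_1t_2$, and this span is the whole image of $H$. Every nontrivial path lies in $xHy$ for some $x\in\{e_c,a_i^*\}$ and $y\in\{e_c,a_j\}$. So the quotient is finite-dimensional.

The quotient is nonzero if and only if it has a simple module. Now use Lemmas 5.3(iii) and 5.5. ∎

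## 6 The structure of $H$ and $\Lambda$

Let $H_1$ be the algebra generated by $t_0,t_1$ subject only to their quadratic relations. Define $H_2$ in the same way using $t_2,t_3$. Map $\mathbb Y=\mathbb F[Y^{\pm1}]$ to $H_1$ by $Y\mapsto t_0t_1$, and to $H_2$ by $Y\mapsto q^{-1}(t_2t_3)^{-1}$. By Definition 2.2,
$$H=H_1*_{\mathbb Y}H_2 .\tag{6.1}$$

**Lemma 6.1.** *On each side, $H_1$ is a free $\mathbb Y$-module with basis $1,t_0$, and $H_2$ is a free $\mathbb Y$-module with basis $1,t_2$. On each side, the alternating words in $t_0,t_2$ form a $\mathbb Y$-basis of $H$, and $H$ is free over $H_1$ and over $H_2$.*

*Proof.* The alternating words in $t_0,t_1$ form a basis of $H_1$. Up to sign they are the longest terms of the elements $Y^n$ and $Y^nt_0$ $(n\in\mathbb Z)$, each occurring once. This gives the left basis. The right basis follows from
$$t_0Y=Y^{-1}t_0+P_0Y-P_1 .\tag{6.2}$$
The same argument applies to $H_2$. The remaining assertions are the normal form theorem for amalgamated free products [6]. ∎

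**Proposition 6.2.** *The algebra $\Lambda$ is prime, Noetherian and infinite-dimensional.*

*Proof.* By Corollary 5.4 and Lemma 5.6 it suffices to prove this for $H$. Filter $H$ by the length of alternating words in $t_0,t_2$. The algebra $\operatorname{gr}H$ is generated by $\mathbb Y$ and the symbols $\theta_0,\theta_2$ of $t_0,t_2$. Each symbol has square zero and, by (6.2), normalizes $\mathbb Y$ through an automorphism.

The subalgebra generated by $\mathbb Y$, $\theta_0\theta_2$ and $\theta_2\theta_0$ is a quotient of an iterated skew polynomial ring over $\mathbb Y$. On either side, $\operatorname{gr}H$ is generated over it by $1,\theta_0,\theta_2$. So $\operatorname{gr}H$ is Noetherian, and hence so is $H$.

Let $x,x'$ be nonzero homogeneous elements of $\operatorname{gr}H$. Choose a word occurring in $x$ and a word occurring in $x'$. Choose a nonempty alternating word $w$ that joins them into one alternating word. Exactly one term of $xwx'$ survives, and it is nonzero because $\mathbb Y$ is a domain. So $\operatorname{gr}H$ is prime, and hence so is $H$. ∎

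Define the projective bimodules
$$\mathcal P_0=\bigoplus_{v\in V}\Lambda e_v\otimes e_v\Lambda,\qquad\mathcal P_1=\bigoplus_{i\in\mathbb I}\big(\Lambda e_c\otimes e_i\Lambda\ \oplus\ \Lambda e_i\otimes e_c\Lambda\big).$$
The next result is a special case of the Calabi–Yau property studied by Kaplan and Schedler [12] and established for affine types $D$ and $E$ by Lekili [14, Section 6]. We include a short proof.

**Proposition 6.3.** *There is an exact sequence of bimodules*
$$0\to\mathcal P_0\xrightarrow{d_2}\mathcal P_1\xrightarrow{d_1}\mathcal P_0\to\Lambda\to0.\tag{6.3}$$
*Thus $\Lambda$ has global dimension at most $2$. For every finite-dimensional left or right module $M$,*
$$\operatorname{Hom}_\Lambda(M,\Lambda)=0,\qquad\operatorname{Ext}^1_\Lambda(M,\Lambda)=0.\tag{6.4}$$

*Proof.* Write $\Lambda^e=\Lambda\otimes\Lambda^{\rm op}$, and let ${}^\vee$ denote $\operatorname{Hom}_{\Lambda^e}(-,\Lambda^e)$. By [7, Lemmas 3.1, 3.5] there is a sequence (6.3) that is exact except possibly at the left end, and $\operatorname{coker}d_2^\vee\cong\Lambda$. Hence $\ker d_2\cong\Lambda^\vee$.

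A nonzero element of $\Lambda^\vee$ is a tensor $\sum x_j\otimes y_j$ with $\sum ax_j\otimes y_j=\sum x_j\otimes y_ja$ for all $a\in\Lambda$. Taking the $y_j$ independent, we see that the $x_j$ span a nonzero finite-dimensional left ideal. Its annihilator is a nonzero ideal, contrary to Proposition 6.2. So $\Lambda^\vee=0$ and (6.3) is exact.

Next compute $\operatorname{Ext}^1_{\Lambda^e}(\Lambda,\Lambda^e)$ from the presentation $\mathcal P_1^\vee\to\mathcal P_0^\vee\to\Lambda\to0$. It consists of the elements of $\mathcal P_1$ that vanish on $\ker d_2^\vee$, modulo $\operatorname{im}d_2$. Such an element vanishes on $\operatorname{im}d_1^\vee$, so it lies in $\ker d_1=\operatorname{im}d_2$. Thus this Ext group is zero.

The dual of the resolution (6.3) therefore has cohomology only in degree $2$, where it is $\Lambda$. Tensoring this dual complex over $\Lambda$ with $\operatorname{Hom}_{\mathbb F}(M,\mathbb F)$ computes $\operatorname{Ext}^*_\Lambda(M,\Lambda)$. This gives (6.4). ∎

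Suppose that $H$ is regular. Then
$$f_i=\frac{t_i-k_i^{-1}}{k_i-k_i^{-1}}=\frac{a_ia_i^*}{k_i^2-1}\qquad(i\in\mathbb I)$$
is an idempotent. The Morita equivalence $M\mapsto e_cM$ sends $\Lambda e_c$ to $H$ and $\Lambda e_i$ to a module isomorphic to $Hf_i$.

**Lemma 6.4.** *If $H$ is regular, the Goldie rank of $Hf_i$ is half that of $H$.*

*Proof.* Put $w=f_0f_1-f_1f_0$. Then $wf_i=(1-f_i)w$ for $i=0,1$. Comparing longest alternating words shows that $w$ is not a zero divisor in $H_1$. By Lemma 6.1 it is not a zero divisor in $H$. So $f_i$ and $1-f_i$ are conjugate in the Goldie quotient ring of $H$. For $i=2,3$ use $H_2$. ∎

## 7 The algebra $\Delta$ as a corner of $\Lambda$

**Proposition 7.1.** *For every $\kappa$ we have $\Delta\cong e_0\Lambda e_0$.*

*Proof.* Put $u=a_0a_0^*=k_0t_0-1$, and note that $t_0a_0=k_0a_0$.

Left multiplication by $a_0$ is injective on $e_0\Lambda e_0$. Indeed, $a_0x=0$ gives $e_c\Lambda x=Ha_0x=0$, and $\Lambda$ is prime. Since $k_0-t_0^{-1}=k_0^{-1}u$, for $j=1,2,3$ we have
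$$\big(t_jt_0+(t_jt_0)^{-1}\big)a_0=k_0^{-1}a_0\big(a_0^*t_ja_0+P_je_0\big).$$
So the rule $ha_0=a_0\bar h$ defines a homomorphism $\mathcal A\to e_0\Lambda e_0$, $h\mapsto\bar h$, which sends $t_0$ to $k_0$. By Lemma 2.4(i) we obtain a homomorphism $\psi:\Delta\to e_0\Lambda e_0$ with the same image.

We show that $\psi$ is surjective. For $h\in H$, the element $h'=t_0h-ht_0^{-1}$ lies in $\mathcal A$ by Lemma 2.4(ii), and
$$h'a_0=(t_0-k_0^{-1})ha_0=k_0^{-1}a_0\cdot a_0^*ha_0 .$$
So the image of $\psi$ contains $\mathbb Fe_0+a_0^*Ha_0=e_0\Lambda e_0$.

We show that $\psi$ is injective. By Lemma 2.4(iv) it suffices to show that the elements $A^iB^ju$ and $A^iCB^ju$ of $H$ are linearly independent. Let the domain $\mathbb F[A]\otimes\mathbb F[B]$ act on $Hu$, with $A$ on the left and $B$ on the right. By Lemma 2.4(iii), $Hu$ is free with basis $u,Xu,Yu,YXu$, and the coefficient of $Yu$ in $Cu$ is $q^{-1}(k_0^{-1}P_3-B)\neq0$. So $u$ and $Cu$ are independent over this domain, as required. ∎

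We now have $\Gamma_v(\kappa)\cong e_v\Lambda^\chi e_v$ for $v\in\{c,0\}$.

## 8 The $K$-theory of $\Lambda$

For a ring $R$, let $K(R)$ be its connective algebraic $K$-theory spectrum. Put $\mathsf K=K(\mathbb F)$, so that $\pi_0\mathsf K=\mathbb Z$ and $\pi_1\mathsf K=\mathbb F^\times$. The $K$-theory of an algebra is a $\mathsf K$-module. We use the following extension of a theorem of Waldhausen [22].

**Theorem 8.1** (Burklund and Levy [5]). *Let $R_1\leftarrow R_0\to R_2$ be ring homomorphisms. Assume that $R_0$ is left regular coherent and that each $R_j$ is faithfully flat as a right $R_0$-module. Then $K(R_1*_{R_0}R_2)$ is the homotopy pushout of $K(R_1)\leftarrow K(R_0)\to K(R_2)$.*

In our applications $R_0$ is Noetherian of finite global dimension, and $R_j/R_0$ is free of rank one on each side.

Let $L^*\otimes\mathsf K$ be the free $\mathsf K$-module on $\{\omega_v\}_{v\in V}$. Then
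$$\pi_1(L^*\otimes\mathsf K)=L^*\otimes\mathbb F^\times=\operatorname{Hom}(L,\mathbb F^\times).$$
So a character determines a map of $\mathsf K$-modules $\Sigma\mathsf K\to L^*\otimes\mathsf K$.

**Proposition 8.2.** *Assume that $H$ is regular.*

(i) *There is a cofiber sequence of $\mathsf K$-modules*
$$\Sigma\mathsf K\xrightarrow{\ \chi^{-1}\ }L^*\otimes\mathsf K\longrightarrow K(\Lambda),\tag{8.1}$$
*in which the second map sends $\omega_v\mapsto[\Lambda e_v]$. In particular*
$$K_0(\Lambda)=L^*,\qquad K_1(\Lambda)=\operatorname{Hom}(L,\mathbb F^\times)/\langle\chi\rangle .$$

(ii) *If $S$ is a Noetherian algebra of finite global dimension, the external product $K_0(\Lambda)\otimes K_0(S)\to K_0(\Lambda\otimes S)$ is an isomorphism.*

*Proof.* We may replace $\Lambda$ by $H$, and the modules $\Lambda e_c,\Lambda e_i$ by $H,Hf_i$.

(i) The algebra $H_1$ is the free product of two copies of $\mathbb F\times\mathbb F$. By Theorem 8.1, $K(H_1)$ is a free $\mathsf K$-module on the classes of $H_1,H_1f_0,H_1f_1$. The same holds for $H_2$ with $f_2,f_3$. By the fundamental theorem for regular rings [16], $K(\mathbb Y)\simeq\mathsf K\oplus\Sigma\mathsf K$, with generators $[\mathbb Y]\in K_0$ and $[Y]\in K_1$.

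Apply Theorem 8.1 to (6.1), using Lemma 6.1. The summand $\mathsf K$ identifies $[H_1]$ with $[H_2]$ and produces $L^*\otimes\mathsf K$. The summand $\Sigma\mathsf K$ is then attached along the difference of the two images of $[Y]$. In additive notation, this difference is
$$[t_0]+[t_1]+[t_2]+[t_3]+[q].$$
Since $t_i=k_if_i+k_i^{-1}(1-f_i)$, we have $[t_i]=\omega_c\otimes k_i^{-1}+\omega_i\otimes k_i^2$. So the attaching class is
$$\omega_c\otimes\frac{q}{k_0k_1k_2k_3}+\sum_{i\in\mathbb I}\omega_i\otimes k_i^2,$$
which is $\chi^{-1}$.

(ii) Tensor the same three amalgams with $S$. The rings $S$ and $S[Y^{\pm1}]$ are Noetherian of finite global dimension, and $K_0(S[Y^{\pm1}])=K_0(S)$. On $\pi_0$, Theorem 8.1 gives $K_0(H_j\otimes S)=K_0(S)^3$ and then $K_0(H\otimes S)=L^*\otimes K_0(S)$. ∎

**Corollary 8.3.** *For every $\chi$, the rule $\omega_v\mapsto[\Lambda e_v]$ identifies $L^*$ with $K_0(\Lambda)$. The equivalence $F_u$ acts on $L^*$ by $x\mapsto x\circ s_u$.*

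*Proof.* Put $\Lambda'=\Lambda^{\chi\circ s_u}$. The module $F_u^{-1}(\Lambda'e_v)$ represents the functor $M\mapsto e_vF_uM$. By Lemma 5.3(ii), its class is $[\Lambda e_v]$ for $v\ne u$, and is $\sum_{w\sim u}[\Lambda e_w]-[\Lambda e_u]$ for $v=u$. This is the action of $s_u$. Now use Corollary 5.4 and Proposition 8.2(i). ∎

## 9 The proof of Theorem 4.1

Write $\Lambda=\Lambda^\chi$ and $\Lambda'=\Lambda^{\chi'}$. If these are derived equivalent, then by Rickard [18] there is an equivalence of the form $F=T\otimes^{\mathbf L}_\Lambda-$, where $T$ is an invertible complex of bimodules. Morita equivalences have this form as well. Using Corollary 8.3, define $g_F\in\mathrm{GL}(L)$ by
$$[FN]=[N]\circ g_F^{-1}\qquad\text{for all perfect complexes }N.$$

**Proposition 9.1.** *With the above notation:*

(i) *$g_F$ is an isometry of $L$;*

(ii) *$\chi'\circ g_F$ is $\chi$ or $\chi^{-1}$;*

(iii) *if $F$ is a Morita equivalence, then $g_F\in G$, and $\underline{\dim}\,FM=g_F(\underline{\dim}\,M)$ for every finite-dimensional module $M$.*

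*Proof.* Elementary equivalences have these properties, and the properties pass to composites and inverses. By Corollary 5.4 we may therefore assume that $H(\kappa)$ and $H(\kappa')$ are regular. Write $g=g_F$, and let $\phi$ be the map $x\mapsto x\circ g^{-1}$ on $L^*$.

(i) For a perfect complex $N$ put $N^\dagger=\mathbf R\!\operatorname{Hom}_\Lambda(N,\Lambda)$. By Propositions 6.2 and 6.3, we may take $S=\Lambda^{\rm op}$ in Proposition 8.2(ii). So the rule
$$[N_1]\otimes[N_2]\mapsto[N_1\otimes N_2^\dagger]$$
identifies $L^*\otimes L^*$ with $K_0(\Lambda^e)$. By (6.3), the class of the bimodule $\Lambda$ is
$$2\sum_{v\in V}\omega_v\otimes\omega_v-\sum_{i\in\mathbb I}(\omega_c\otimes\omega_i+\omega_i\otimes\omega_c).$$
This tensor is the bilinear form on $L$. The equivalence $T\otimes^{\mathbf L}_\Lambda-\otimes^{\mathbf L}_\Lambda T^{-1}$ sends $\Lambda$ to $\Lambda'$, and sends $N_1\otimes N_2^\dagger$ to $FN_1\otimes(FN_2)^\dagger$. Hence $\phi\otimes\phi$ fixes the form.

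(ii) The functor $F$ induces an equivalence of $\mathsf K$-modules $K(\Lambda)\to K(\Lambda')$. A map out of a free $\mathsf K$-module is determined up to homotopy by its effect on $\pi_0$. So the square
$$\begin{array}{ccc}L^*\otimes\mathsf K&\longrightarrow&K(\Lambda)\\ {\scriptstyle\phi\otimes1}\big\downarrow&&\big\downarrow{\scriptstyle F}\\ L^*\otimes\mathsf K&\longrightarrow&K(\Lambda')\end{array}$$
commutes up to homotopy. Both vertical maps are equivalences, so they induce an equivalence between the fibers of the rows. By (8.1), both fibers are $\Sigma\mathsf K$. A self-equivalence of this module is multiplication by a unit of $\pi_0\mathsf K=\mathbb Z$. Therefore $\phi\otimes1$ carries $\chi^{-1}$ to $(\chi')^{\pm1}$, which proves (ii).

(iii) By (i) we have $g\delta=\pm\delta$. By Lemma 6.4, the functional $[N]\mapsto[N](\delta)$ is a positive multiple of the Goldie rank, for both $\Lambda$ and $\Lambda'$. So it is positive on nonzero projective modules. For such a module $N$ we have $[FN](g\delta)=[N](\delta)>0$. Hence $g\delta=\delta$.

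The last assertion holds because $[N](\underline{\dim}\,M)=\dim\operatorname{Hom}_\Lambda(N,M)$ for every finitely generated projective $N$. ∎

*Proof of Theorem 4.1.* By Lemmas 5.2, 5.6 and Proposition 7.1, the two algebras are Morita equivalent to $\Lambda$ and $\Lambda'$. So (iii) implies (i) by Corollary 5.4, and (i) clearly implies (ii).

Assume (ii). By Proposition 9.1, one of $\pm g_F$ lies in $G$. Since $\chi'\circ(-g_F)=(\chi'\circ g_F)^{-1}$, that element links $\chi$ to $\chi'$. ∎

## 10 Recovering $\Lambda$ from a corner

Fix $v\in\{c,0\}$, and put $e=e_v$ and $\Gamma=e\Lambda e$. Let $\operatorname{proj}\Lambda$ be the category of finitely generated projective $\Lambda$-modules. Let $\operatorname{syz}\Gamma$ be the category of $\Gamma$-modules that are kernels of maps between finitely generated projective $\Gamma$-modules. The following argument is modeled on Auslander's treatment of the McKay correspondence.

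**Proposition 10.1.** *The functor $N\mapsto eN$ is an equivalence $\operatorname{proj}\Lambda\to\operatorname{syz}\Gamma$.*

*Proof.* By Lemma 5.6, a left or right module $M$ killed by $e$ has a finite filtration whose quotients are direct sums of finite-dimensional simple modules. So (6.4) holds for every such $M$.

Let $N,N'\in\operatorname{proj}\Lambda$. The kernel and cokernel of the natural map $\Lambda e\otimes_\Gamma eN\to N$ are killed by $e$. By (6.4),
$$\operatorname{Hom}_\Lambda(N,N')\cong\operatorname{Hom}_\Lambda(\Lambda e\otimes_\Gamma eN,N')\cong\operatorname{Hom}_\Gamma(eN,eN').$$
So the functor is fully faithful.

A map between finitely generated projective $\Gamma$-modules comes from a map between objects of $\operatorname{proj}\Lambda$. The kernel of the latter lies in $\operatorname{proj}\Lambda$, since $\Lambda$ is Noetherian of global dimension at most $2$. So every object of $\operatorname{syz}\Gamma$ has the form $eN$.

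Conversely, take $N\in\operatorname{proj}\Lambda$, with dual right module $N^\dagger$. Choose a surjection $(e\Lambda)^m\to N^\dagger e\Lambda$, with kernel $U$, and a surjection $(e\Lambda)^n\to Ue\Lambda$. Both $N^\dagger/N^\dagger e\Lambda$ and $U/Ue\Lambda$ are killed by $e$. Dualizing and using (6.4), we get an exact sequence
$$0\to N\to(\Lambda e)^m\to(\Lambda e)^n .$$
Multiplying by $e$ shows that $eN\in\operatorname{syz}\Gamma$. ∎

Now let $v'\in\{c,0\}$, $e'=e_{v'}$ and $\Gamma'=e'\Lambda'e'$.

**Corollary 10.2.** (i) *The algebras $\Gamma,\Gamma'$ are Morita equivalent if and only if there is a Morita equivalence $F$ from $\Lambda$ to $\Lambda'$ such that, for all modules $M$,*
$$eM=0\iff e'FM=0.\tag{10.1}$$

(ii) *The algebras $\Gamma,\Gamma'$ are isomorphic if and only if there is a Morita equivalence $F$ from $\Lambda$ to $\Lambda'$ with $F(\Lambda e)\cong\Lambda'e'$.*

*Proof.* A Morita equivalence from $\Gamma$ to $\Gamma'$ carries $\operatorname{syz}\Gamma$ onto $\operatorname{syz}\Gamma'$. By Proposition 10.1 it gives an equivalence $\operatorname{proj}\Lambda\to\operatorname{proj}\Lambda'$, which extends to a Morita equivalence $F$. This $F$ matches the summands of powers of $\Lambda e$ with the summands of powers of $\Lambda'e'$. Since $eM=\operatorname{Hom}_\Lambda(\Lambda e,M)$, we get (10.1). If we started from an isomorphism, then $F(\Lambda e)\cong\Lambda'e'$.

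For the converse in (i), note that the category of $\Gamma$-modules is the Serre quotient of the category of $\Lambda$-modules by those killed by $e$. For the converse in (ii), take endomorphism algebras. ∎

## 11 The proof of Theorems 4.2 and 4.3

*Proof of Theorem 4.2.* Suppose that $\Gamma,\Gamma'$ are Morita equivalent. Take $F$ as in Corollary 10.2(i) and put $g=g_F$. By Proposition 9.1, $g$ lies in $G$ and links $\chi$ to $\chi'$.

Let $r\in\Phi_\chi$. By Lemma 5.5, $r=\underline{\dim}\,M$ for some module $M$. Then $gr=\underline{\dim}\,FM$ is positive, so $gr\in\Phi_{\chi'}$. By (10.1), $\omega_v(r)=0$ if and only if $\omega_{v'}(gr)=0$. The same reasoning applies to $F^{-1}$, and (4.1) follows.

Conversely, suppose that $g$ links $\chi$ to $\chi'$ and satisfies (4.1). Write $g=\sigma w$ with $\sigma\in S_4$ and $w\in W$, and take a reduced expression $w=s_{u_n}\cdots s_{u_1}$. Each root
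$$r_j=s_{u_1}\cdots s_{u_{j-1}}(\varepsilon_{u_j})\qquad(1\le j\le n)$$
is positive and is made negative by $g$. By (4.1) we have $r_j\notin\Phi_\chi$, so $\chi(r_j)\ne1$. Thus $F_{u_1},\dots,F_{u_n}$ can be applied in turn. Follow them by the isomorphism for $\sigma$ and, if needed, the isomorphism that inverts the character. The result is a Morita equivalence $F$ from $\Lambda$ to $\Lambda'$ that acts on dimension vectors as $g$.

Let $M$ be a simple module killed by $e$. By Lemmas 5.6 and 5.3(iii), $\underline{\dim}\,M\in\Phi^v_\chi$. So $e'FM=0$ by (4.1). Every module killed by $e$ is built from such simple modules by direct sums and finitely many extensions. This gives one implication in (10.1), and the other follows by symmetry. Now apply Corollary 10.2(i). ∎

*Proof of Theorem 4.3.* Suppose that the algebras are isomorphic, and take $F$ as in Corollary 10.2(ii). Then $g_F$ fixes $\omega_v$. By Proposition 9.1 it lies in $G$ and links $\chi$ to $\chi'$.

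Conversely, suppose that $g=\sigma w$ links $\chi$ to $\chi'$ and fixes $\omega_v$. The functionals $\omega_v\circ\sigma$ and $\omega_v$ are dominant and lie in one $W$-orbit. By [11, Proposition 3.12] they are equal, and $w$ is a product of reflections $s_u$ with $u\neq v$. Each such reflection either fixes the current character or is realized by $F_u$, which preserves the projective module at $v$. The isomorphisms for $\sigma$ and for inversion fix $e_v$. Now apply Corollary 10.2(ii). ∎

## 12 The DAHA of type $A_1$

Assume that $\operatorname{char}\mathbb F\ne2$, and fix $\mathbf i\in\mathbb F$ with $\mathbf i^2=-1$. For nonzero $\tau$ with $\tau^2\ne-1$, put
$$\mathcal H_{q,\tau}=H(q;\mathbf i\tau,\mathbf i,\mathbf i,\mathbf i).$$
After rescaling, three of the generators are involutions and the fourth has eigenvalues $\tau,-\tau^{-1}$. This is Cherednik's DAHA of type $A_1$; see [3]. It is regular.

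**Corollary 12.1.** *The algebras $\mathcal H_{q,\tau}$ and $\mathcal H_{q',\tau'}$ are Morita equivalent, or derived equivalent, if and only if*
$$q'^{\,2}=q^{\pm2}\qquad\text{and}\qquad\tau'^{\,2}\in\tau^{\pm2}q^{4\mathbb Z},$$
*where the two signs are independent.*

*Proof.* We apply Theorem 4.1. The moves (M1), (M3), (M5) produce each of the substitutions
$$q\mapsto-q,\qquad q\mapsto q^{-1},\qquad\tau\mapsto-\tau,\qquad\tau\mapsto\tau^{-1}.$$
The isometry $g_0$ from (5.1) produces $\tau\mapsto q^2\tau$. So the conditions are sufficient.

Conversely, suppose that some $g$ links $\chi$ to $\chi'$. Evaluating at $\delta$ gives the first condition. There are $24$ roots modulo $\delta$, and $G$ permutes them. So $\chi$ and $\chi'$ take the same multiset of values on them in $\mathbb F^\times/q^{2\mathbb Z}$. For $\chi$ this multiset consists of $-1$ six times, $-\tau^2$ and $-\tau^{-2}$ once each, and the four elements $\pm q^{-1}\tau^{\pm1}$ four times each.

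Comparing multiplicities modulo $4$ shows that the pairs $-\tau^{\pm2}$ and $-\tau'^{\,\pm2}$ agree. Hence the last sixteen values agree. This gives $\tau'\in\pm\tau^{\pm1}q^{2\mathbb Z}$, which is the second condition. ∎

## 13 Discussion

We first compare our method with those used for the additive problem. Hodges [9], Richard and Solotar [17], and Berest, Etingof and Ginzburg [1] pair $K_0$ with the Hattori–Stallings trace. Proposition 9.1(ii) is a multiplicative counterpart of their argument, with the product $K_0\otimes\mathbb F^\times\to K_1$ in place of the trace. When $\chi$ has infinite order, the formula for $K_1$ in Proposition 8.2 already suffices. The $\mathsf K$-module structure is needed only when all five parameters are roots of unity.

Information of this kind determines $\chi^{\pm1}$ only up to $\mathrm{GL}(L)$. It is the class of the diagonal bimodule that reduces $\mathrm{GL}(L)$ to the isometry group. Tikaradze [21] reaches the Weyl group in the additive setting by reduction modulo large primes, which we do not use.

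The equivalences in Lemma 5.3 are due to Crawley-Boevey and Shaw. What we add is that no other pairs of algebras are equivalent, together with the exact condition (4.1) at the nonregular parameters. Proposition 7.1 is a form of the results of Koornwinder [13] and Terwilliger [20] that remains valid when $k_0^2=1$.

Some questions are not answered here. We classify the nonregular algebras up to Morita equivalence, but not up to derived equivalence. We decide when an equivalence exists, but we do not describe the group of all self-equivalences. Finally, the splitting (6.1) is special to our algebras, so the generalized DAHAs of types $E_6,E_7,E_8$ from [8] and the DAHAs of higher rank are not covered.

## References

[1] Berest Yu., Etingof P., Ginzburg V., Morita equivalence of Cherednik algebras, *J. Reine Angew. Math.* **568** (2004), 81–98.

[2] Berest Yu., Ramadoss A., Tang X., The Picard group of a noncommutative algebraic torus, *J. Noncommut. Geom.* **7** (2013), 335–356.

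[3] Berest Yu., Samuelson P., Double affine Hecke algebras and generalized Jones polynomials, *Compos. Math.* **152** (2016), 1333–1384.

[4] Bergman G.M., The diamond lemma for ring theory, *Adv. Math.* **29** (1978), 178–218.

[5] Burklund R., Levy I., On the $K$-theory of regular coconnective algebras, *Selecta Math. (N.S.)* **29** (2023), Paper No. 28.

[6] Cohn P.M., On the free product of associative rings, *Math. Z.* **71** (1959), 380–398.

[7] Crawley-Boevey W., Shaw P., Multiplicative preprojective algebras, middle convolution and the Deligne–Simpson problem, *Adv. Math.* **201** (2006), 180–208.

[8] Etingof P., Oblomkov A., Rains E., Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces, *Adv. Math.* **212** (2007), 749–796.

[9] Hodges T.J., Morita equivalence of primitive factors of $U(\mathfrak{sl}(2))$, *Contemp. Math.* **139** (1992), 175–179.

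[10] Hodges T.J., Noncommutative deformations of type-$A$ Kleinian singularities, *J. Algebra* **161** (1993), 271–290.

[11] Kac V.G., *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[12] Kaplan D., Schedler T., Multiplicative preprojective algebras are 2-Calabi–Yau, *Algebra Number Theory* **17** (2023), 831–883.

[13] Koornwinder T.H., Zhedanov's algebra AW(3) and the double affine Hecke algebra in the rank one case. II. The spherical subalgebra, *SIGMA* **4** (2008), 052.

[14] Lekili Y., Kodaira fibres and wrapped Floer cohomology, arXiv:2609.23884.

[15] Oblomkov A., Double affine Hecke algebras of rank 1 and affine cubic surfaces, *Int. Math. Res. Not.* **2004** (2004), 877–912.

[16] Quillen D., Higher algebraic $K$-theory. I, *Lecture Notes in Math.* **341**, Springer, 1973, 85–147.

[17] Richard L., Solotar A., On Morita equivalence for simple generalized Weyl algebras, *Algebr. Represent. Theory* **13** (2010), 589–605.

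[18] Rickard J., Derived equivalences as derived functors, *J. London Math. Soc.* **43** (1991), 37–48.

[19] Sahi S., Nonsymmetric Koornwinder polynomials and duality, *Ann. of Math.* **150** (1999), 267–282.

[20] Terwilliger P., The universal Askey–Wilson algebra and DAHA of type $(C_1^\vee,C_1)$, *SIGMA* **9** (2013), 047.

[21] Tikaradze A., Morita equivalence problem for symplectic reflection algebras, preprint, 2024.

[22] Waldhausen F., Algebraic $K$-theory of generalized free products, *Ann. of Math.* **108** (1978), 135–256.

[23] Zhedanov A.S., "Hidden symmetry" of Askey–Wilson polynomials, *Theoret. and Math. Phys.* **89** (1991), 1146–1157.
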